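# NO EFFICIENT FORMULA FOR THE CHOW-ROBBINS BOUNDARY, UNLESS THE POLYNOMIAL HIERARCHY COLLAPSES

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Chow-Robbins game one should stop after $n$ tosses exactly when heads lead tails by at least a real threshold $\beta_n$. The Brownian version has a closed-form solution, and successive formulas for $\beta_n$ have reached error $O(n^{-7/24})$ (Elton) and $O(n^{-1/2})$ (Vecer). We prove that this progress meets a computational barrier: approximating $\beta_n$ within $O(n^{-2})$ is NP-hard under non-uniform polynomial-time reductions. The same holds for deciding whether to stop at a rational position, and for evaluating the value function. So, unless the polynomial hierarchy collapses, the coin-tossing problem has no solution that can be evaluated efficiently, as the Brownian one can. The proof uses Elton's $n^{-1/4}$ term to find a stretch of the boundary whose nearby lattice points encode exact cover. The answer to an instance is then read from the numerical rank of a fixed-size matrix of thresholds.

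## 1. Introduction.

1.1. *Background.* Let $S_n$ be simple symmetric random walk. Chow and Robbins [3] showed that $\mathbb E[S_\tau/\tau]$ is maximized by stopping when $S_n$ first reaches an integer threshold $k_n$. Dvoretzky [6] studied the value of a general position,

$$V(x,n)=\sup_{\tau\ge0}\mathbb E\,\frac{x+S_\tau}{n+\tau},\qquad x\in\mathbb R,\quad n=1,2,\dots$$

He proved that there are real numbers $0<\beta_1<\beta_2<\cdots$ such that $V(x,n)=x/n$ exactly when $x\ge\beta_n$, and that stopping at the first such position is optimal. Thus $k_n=\lceil\beta_n\rceil$.

Shepp [16] and Walker [19] solved the Brownian problem completely. Its boundary is $\alpha\sqrt t$, with $\alpha=.83992\ldots$, and below the boundary its value is

$$V_W(x,t)=(1-\alpha^2)\int_0^\infty e^{\lambda x-\lambda^2t/2}\,d\lambda .$$

Nothing comparable is known for coin tossing. Medina and Zeilberger [15] stressed how hard even single positions are to decide. Häggström and Wästlund [10] and Christensen and Fischer [5] settled many of them by computer. On the asymptotic side, Shepp proved $\beta_n\sim\alpha\sqrt n$, Lai, Yao and AitSahlia [13] identified the correction $-1/2$, and Elton [7] proved

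$$\beta_n=\alpha\sqrt n-\tfrac12-2\zeta(-\tfrac12)\sqrt{\alpha/\pi}\;n^{-1/4}+O(n^{-7/24}).\tag{1.1}$$

Vecer [18] has reduced the error to $O(n^{-1/2})$, as Elton conjectured. The question behind this work is whether it can end in an exact solution.

1.2. *What counts as a formula.* Elton, discussing the prospects for $k_n$, observes that the answer may depend on the meaning of "formula". We use a generous meaning. A *formula* is a procedure that takes $n$ in binary and runs in time polynomial in $\log n$. It may consult polynomially many bits of *advice*, which depend only on the length of $n$ and need not be computable.

This covers Shepp's solution and (1.1). It also covers any finite expansion in powers of $n$, logarithms and efficiently computable oscillating functions, with arbitrary real coefficients.

The decision problems solvable in polynomial time with advice form the class P/poly. By the Karp-Lipton theorem [12], $\mathrm{NP}\subseteq\mathrm{P/poly}$ would collapse the polynomial hierarchy to its second level.

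1.3. *Statement of main theorem.*

THEOREM 1.1. There is an absolute constant $r$ with the following property. Let $\tilde\beta_n$ be any rational numbers with $\tilde\beta_n=\beta_n+O(n^{-2})$. Then every language in NP can be decided in polynomial time with polynomial advice, by making $r^2$ non-adaptive queries to the sequence $\tilde\beta_n$.

THEOREM 1.2. Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, none of the following can be done in polynomial time, even with advice.

(a) Given $n$, compute $\beta_n$ within $O(n^{-2})$.

(b) Given $n$ and a rational $x$, decide whether it is optimal to stop at $(x,n)$.

(c) Given $n$ and a rational $x$, compute $V(x,n)$ within $n^{-4}$.

PROOF. Part (a) is immediate from Theorem 1.1, and bisection reduces (a) to (b). For (c), Lemma 2.1 and (3.3) below show that $V(x,n)-x/n$ vanishes for $x\ge\beta_n$ and is at least a constant times $n^{-3/2}\min(\beta_n-x,1)$ otherwise. Bisect according to whether its computed value exceeds $2n^{-4}$. This locates $\beta_n$ within $O(n^{-5/2})$. □

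The game is fixed in these statements: in (a) the only input is the number of tosses. Along the way we obtain a formula with error $O(n^{-1})$ (Theorem 3.1), so the change from easy to hard occurs between accuracies $n^{-1}$ and $n^{-2}$.

There are two limitations. The reduction uses advice, so we assume more than $\mathrm P\ne\mathrm{NP}$. Also, the theorems concern Dvoretzky's boundary and value function, and we make no hardness claim for the rounded numbers $k_n$.

1.4. *Sources of the method, and notation.* Encoding subset sums as roots of a quadratic congruence is due to Manders and Adleman [14]. Using one structure for all instances of a given size follows Bruck and Naor [2]. Lemma 7.1 adapts the approach of Zaharescu [20] to small values of $\gamma q^2$ modulo 1, with a large sieve argument in the style of Linnik. The signal we detect comes from kinks of $V$, whose existence was shown in [4]. That distant boundary data act through a space of low dimension is familiar in numerical analysis [1].

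We write $e(y)=e^{2\pi iy}$, $\|y\|$ for the distance to the nearest integer, and $\mathsf d(n)$ for the number of divisors. The symbols $\ll$ and $\asymp$ denote bounds up to constants. We use three standard estimates [11], [17, Theorems 5.9 and 5.11].

* *Erdős-Turán.* For every $J$, the discrepancy of $y_1,\dots,y_N$ modulo 1 is $\ll J^{-1}+\sum_{h\le J}h^{-1}|N^{-1}\sum_k e(hy_k)|$.
* *Van der Corput.* The mean of $e(\varphi(k))$ over an interval of length $N$ is $\ll\Lambda^{1/2}+N^{-1}\Lambda^{-1/2}$ if $|\varphi''|\asymp\Lambda$ there, and is $\ll\Lambda^{1/6}+N^{-1/2}\Lambda^{-1/6}$ if $|\varphi'''|\asymp\Lambda$.
* *Large sieve.* Summing over primitive characters of modulus at most $X$, we have $\sum_\chi|\sum_{n\le N}z_n\chi(n)|^2\ll(N+X^2)\sum|z_n|^2$.

## 2. Playing one level at a time. Plan for the proof of Theorem 1.1.

Let $T_l$ be the first time the walk reaches $l$. For $t\ge l$ with $t\equiv l\pmod 2$,

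$$p_l(t):=\mathbb P(T_l=t)=\frac{l\,2^{-t}\,\Gamma(t)}{\Gamma(1+\frac{t+l}2)\,\Gamma(1+\frac{t-l}2)}\ll l\,t^{-3/2}.$$

For $l=1$ these are the Catalan weights of [7]. The expression is holomorphic in $l$ and $t$. When $1\le|l|^2\ll|t|$, $\operatorname{Re}t\ge|t|/2$ and $|t|$ is large, Stirling's formula gives

$$p_l(t)=\sqrt{2/\pi}\;l\,t^{-3/2}\exp\Big(-\frac{2l^2+1}{4t}+O\Big(\frac{|l|^2}{|t|^2}\Big)\Big).\tag{2.1}$$

Put $g(x,t)=x/t$, and define the *advantage* of waiting for the next level by

$$A(x,n)=\mathbb E\,V(x+1,n+T_1)-x/n .$$

From $(x,n)$, let $w_l=(x+l,n+T_l)$. A *level rule* is an a.s. finite stopping time $\tau\ge1$ for this sequence. Its advantage is $A_\tau(x,n)=\mathbb Eg(w_\tau)-x/n$.

LEMMA 2.1. The function $A(\cdot,n)$ is convex. It is positive for $x<\beta_n$ and nonpositive for $x\ge\beta_n$, and $V=g+A^+$. For any level rule,

$$A(x,n)-A_\tau(x,n)=\mathbb E\Big[\sum_{1\le l<\tau}A^-(w_l)+A^+(w_\tau)\Big].\tag{2.2}$$

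PROOF. $V(\cdot,n)$ is a supremum of affine functions, which gives convexity. Clearly $V\ge g+A$. If $x<\beta_n$, the optimal rule does wait for the next level, because the thresholds increase, so equality holds. This proves the assertions about signs and about $V$.

It follows that $V(w_l)+\sum_{1\le i<l}A^-(w_i)$ is a martingale. Since $V(w_l)$ is bounded, optional stopping and monotone convergence give (2.2). □

So a rule loses $|A|$ at each position where it makes the wrong decision.

We can now describe the proof. At lead $x$ the boundary time is close to $(x^2+x)/\alpha^2+c_1\sqrt x$, with $c_1\ne0$ (Section 3). Locally this is a parabola, and the square root makes its leading coefficient drift slowly. By choosing where to look, we can give that coefficient a special arithmetic form (Sections 6 and 7). The lattice points extremely close to the boundary then correspond to the roots of a quadratic congruence. Deciding whether one root is closely followed by another is NP-hard (Section 5).

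A root just ahead of the player changes $\beta_n$ only slightly, far less than the combined effect of all the other lattice points. To separate the two, we compare optimal play with fixed "staircase" rules. The break-even leads of these rules form a matrix of essentially bounded rank (Section 4). By (2.2), a nearby root adds a triangular matrix of full rank (Section 8).

## 3. Approximating the boundary by a smooth curve.

THEOREM 3.1. Let $c_1=4\zeta(-1/2)/(\alpha\sqrt\pi)<0$. There are constants $c_2,c_3$ such that

$$\phi(x)=(x^2+x)/\alpha^2+c_1x^{1/2}+c_2+c_3x^{-1/2}$$

satisfies

$$\phi(\beta_n)=n+O(n^{-1/2}).\tag{3.1}$$

Moreover,

$$A(x,n)=2\alpha n^{-3/2}\big(\beta_n-x+O(n^{-1/4})\big)\quad\text{for }|x-\beta_n|\le\tfrac15,\tag{3.2}$$

$$|A(x,n)|\asymp n^{-3/2}|\beta_n-x|\quad\text{for }|x-\beta_n|\le\tfrac1{10}.\tag{3.3}$$

For now let $c_1,c_2,c_3$ be arbitrary, and measure height above the curve by

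$$s(x,t)=\alpha^2(\phi(x)-t)/(2x).$$

Call $\omega\in C_c^\infty(\mathbb R)$ a *profile* if $\omega(0)=0$ and $\int_0^\infty s^k\omega(s)\,ds=0$ for $0\le k\le5$. Write $\omega_+=\omega1_{[0,\infty)}$.

LEMMA 3.2. Let $\omega$ be a profile and let $\kappa\ge3$. Uniformly for $s=s(x,t)\in[-\frac12,\frac32]$,

$$\sum_{l\ge1}\Big(\frac x{x+l}\Big)^{\kappa}\mathbb E\,\omega_+\big(s(x+l,t+T_l)\big)=\sum_{l\ge1}\omega(s+l)+\sum_{i=1}^3x^{-i/2}\varphi_i(s)+O(x^{-2}),$$

with smooth $\varphi_i$. The only dependence on $c_1,c_2,c_3$ is that of $\varphi_3$ on $c_1$.

PROOF. Put $y=x+l$ and $\varepsilon=\alpha^2/(2y)$. The argument of $\omega_+$ is $s_l-\varepsilon T_l$, where $s_l=s(y,t)$. We have $l/3\le s_l\le l+2$, and for $l\le x$,

$$s_l=s+l+\frac{l(1-l)/2-sl}{x}+\frac{\alpha^2c_1l}{4x^{3/2}}+O(l^3x^{-2}).\tag{3.4}$$

Split the expectation using $\chi(\varepsilon T_l)$ and $1-\chi(\varepsilon T_l)$, where $\chi$ is smooth, equals 1 near 0, and is supported in $[-\frac14,\frac14]$.

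The first part vanishes unless $l$ is bounded, and in it $\omega_+$ may be replaced by $\omega$. From $\mathbb Ez^{T_1}=(1-\sqrt{1-z^2})/z$ we see that $\mathbb Ee^{i\xi T_l}$ is a cubic polynomial in $(-i\xi)^{1/2}$ plus $O(\xi^2)$, for all real $\xi$. By Fourier inversion, the first part is $\omega(s_l)$, plus smooth functions of $s_l$ times $\varepsilon^{1/2},\varepsilon,\varepsilon^{3/2}$, plus $O(\varepsilon^2)$. Now insert (3.4).

The second part is a sum over times $T_l\asymp ly$ in an interval of length $O(y)$. Its summand is continuous, because $\omega(0)=0$, and has a derivative of total variation $O(l^{-1/2}y^{-5/2})$. Replacing the sum by half the integral therefore costs $O(x^{-2})$ after summing over $l$.

In the integral write

$$p_l(t')=\sqrt{2/\pi}\;l\,t'^{-3/2}\Big(1-\frac{2l^2+1}{4t'}\Big)+O(l^5|t'|^{-7/2}).$$

The remainder is holomorphic, so Cauchy's estimates control its derivatives. The six vanishing moments of $\omega_+$ then gain a factor $l^{-6}$ in each term, and we obtain

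$$y^{-1/2}\,l\,J_1(s_l)+y^{-3/2}\,l(2l^2+1)J_2(s_l)+O(y^{-5/2}l^{-9/2}).$$

Here $J_i(z)$ is a constant times $\int v^{-i-1/2}(1-\chi(v))\omega_+(z-v)\,dv$. It and each of its derivatives are $O(z^{-i-13/2})$. Hence the terms $l>x^{1/2}$ total $O(x^{-2})$. For $l\le x^{1/2}$, expand by (3.4). The coefficients and their derivatives are summable in $l$, and the errors are $O(l^{-7/2}x^{-2})$. □

PROOF OF THEOREM 3.1. *A harmonic function.* Extending the integral used by Vecer [18], set

$$U(x,t)=\int_0^1e^{\lambda x}(\cosh\lambda)^{-t}\Big(1-\alpha^2+\sum_{i=0}^3b_i\lambda^{2+i/2}\Big)d\lambda .$$

Then $U(x,t)=\mathbb EU(x+1,t+T_1)$. For bounded $s$,

$$z:=\alpha\sqrt t-x=\tfrac12-s+\tfrac{\alpha^2}2\sum_{i=1}^3c_ix^{-i/2}-\frac{z^2}{2x}.$$

The Taylor expansion of the integral $V_W$ about the Brownian boundary [7, (3.4)] is

$$V_W-g=\alpha t^{-3/2}z^2-\tfrac13(1+\alpha^2)t^{-2}z^3+O(x^{-5}).$$

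Use also $\log\cosh\lambda=\lambda^2/2-\lambda^4/12+O(\lambda^6)$, and substitute $\lambda=v/x$. This gives

$$x^3(U-g)=\sum_{i=0}^3x^{-i/2}P_i(s)+O(x^{-2}).$$

With $I_i=\int_0^\infty e^{v-v^2/(2\alpha^2)}v^{2+i/2}dv>0$, we have $P_0=\alpha^4(\frac12-s)^2+I_0b_0+\text{const}$. For $i\ge1$, $P_i$ is $\alpha^6c_i(\frac12-s)+I_ib_i$ plus a polynomial involving only constants of smaller index.

*A correction.* We seek profiles $\omega_0,\dots,\omega_3$ such that

$$\nu=\sum_{i=0}^3x^{-3-i/2}\omega_i(s),\qquad\nu_+=\nu1_{s\ge0},\qquad W=U+\sum_{l\ge1}\mathbb E\nu_+(x+l,t+T_l)$$

satisfy

$$W+\nu=g+O(x^{-5})\quad\text{for }-\tfrac12\le s\le\tfrac32.\tag{3.5}$$

By Lemma 3.2, the condition at order $i$ is $\sum_{l\ge0}\omega_i(s+l)=R_i(s)$. Here $R_i$ is $-P_i$ plus a smooth function fixed at earlier orders. Choose $c_i$ so that $R_i(0)=R_i(1)$, which is automatic for $i=0$. Then choose $b_i$ so that $\int_0^1R_i=0$.

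Extend $R_i$ from $[-\frac12,\frac32]$ to a function in $C_c^\infty(\mathbb R)$, and put $\omega_i(s)=R_i(s)-R_i(s+1)$. The required sum telescopes, $\omega_i(0)=0$, and $\int_0^\infty\omega_i=0$. The other five moments can be made zero by altering $R_i$ on $(2,3)$, since the polynomials $s^k-(s-1)^k$ are linearly independent. This proves (3.5).

On $[-\frac12,\frac12]$ we have $\omega_0(s)=2\alpha^4s$, so

$$\nu=x^{-3}s\,\big(2\alpha^4+O(x^{-1/2})\big)\quad\text{for }|s|\le\tfrac12.\tag{3.6}$$

*Verification.* Start from $(x,n)$ with $n$ large and $|s|\le\frac14$. Take any level rule that continues when $s<-\frac14$ and stops when $s>\frac14$. It stops a.s., by the law of the iterated logarithm, at a position with $-\frac14\le s\le\frac32$, and $W$ is bounded until then. Since $W=\mathbb E(W+\nu_+)(x+1,t+T_1)$,

$$W(x,n)=\mathbb E\Big[W(w_\tau)+\sum_{l=1}^\tau\nu_+(w_l)\Big].$$

By (3.6), $\nu_+\ge0$ before the stop and $\nu_+\ge\nu$ at the stop. So (3.5) gives $W(x,n)\ge\mathbb Eg(w_\tau)-O(x^{-5})$. For the rule "stop when $s\ge0$" the two sides agree within $O(x^{-5})$.

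By (1.1), $s(\beta_t,t)\to0$, so the optimal rule is among those considered. Hence

$$A=W-g+O(x^{-5})=-\nu+O(x^{-5}).$$

Since $A(\beta_n,n)=0$, we get $s(\beta_n,n)=O(n^{-1})$, which is (3.1). Comparison with (1.1) identifies $c_1$. Next, (3.6) and $\partial s/\partial x=1+O(1/x)$ give (3.2). Finally, by convexity the secant slopes of $A$ from $\beta_n$ lie between those to $\beta_n\pm\frac15$. This gives (3.3). □

## 4. Staircase rules.

From now on $\epsilon=10^{-4}$ and $u$ is a large parameter. A *staircase* is an integer sequence $N(l)$, $l\ge0$, such that $N(l)\equiv N(0)+l\pmod2$ and $N(l)=\phi(x+l)+O(1)$ for some $x\sim u$.

A *site* is a pair $(l,t)$ with $t\equiv N(l)\pmod 2$. The $l$-th *stair* consists of the sites with $N(l-1)<t\le N(l)$, and its *corner* is $(l,N(l))$. For $l=o(u)$ the stair has length $(2/\alpha^2+o(1))u$, where $2/\alpha^2>2.8$.

Start the walk at a corner $(h,N(h))$ with $h\le u^{2/3}$. The *staircase rule* stops at the first level $l>h$ that is reached by time $N(l)$. Let $(l_*,t_*)$ be the stopping site. Let $G(l,t)$ be the probability that level $l$ is first reached at time $t$, with no earlier stop.

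LEMMA 4.1. Let $d=l-h\ge1$. If $|t-N(l)|\le u+l$, then

$$G(l,t)\ll(du)^{-3/2}(1+d/u)^{-1/2}.$$

If $d\le u$ and $d$ is large, then $G(l,N(l))\asymp(du)^{-3/2}$.

PROOF. The elapsed time is $\vartheta=t-N(h)\asymp d(u+d)$. If there is no earlier stop, then $S_j<j/u$ for $1\le j<\vartheta$. Sparre Andersen's identity [8, XII.7] states that

$$\sum_{j\ge0}z^j\,\mathbb P(S_i<i/u,\ 1\le i\le j)=\exp\sum_{j\ge1}\frac{z^j}j\,\mathbb P(S_j<j/u).$$

Here $\mathbb P(S_j<j/u)\le\frac12+O(j^{-1/2}+j^{1/2}/u)$. Take $J=\lfloor\min(\vartheta/3,u^2)\rfloor$ and $z=1-1/J$. The right side is $O(J^{1/2})$, so the condition holds during the first third of the time with probability $O(J^{-1/2})$.

The last third, read backwards, must have positive partial sums. This has probability $O(\vartheta^{-1/2})$. Given these two thirds, the middle one must have a prescribed sum, which again has probability $O(\vartheta^{-1/2})$. This proves the upper bound.

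For the lower bound, condition on $T_d=\vartheta$. At least one cyclic rotation of the $d$ passage increments satisfies $T_i\ge i\vartheta/d$ for all $i$. Since $\phi''\ge2$, this chord lies strictly above the intermediate corners when $d$ is large. So $G\ge p_d(\vartheta)/d$, and (2.1) applies. □

Call a matrix *tame* if its entries are bounded by a fixed power of $u$ and, for each $C$ and all large $u$, it is entrywise within $u^{-C}$ of a matrix whose rank is bounded in terms of $C$ alone. The bound must not depend on the size of the matrix.

Sums and entrywise products of tame matrices are tame. If a tame matrix has entries $1+O(u^{-1/12})$, its entrywise reciprocal is tame, by the geometric series.

LEMMA 4.2. Let $L$ be an integer with $u^{0.4}\le L\le u^{2/3}$. Suppose that staircases $N_a$ satisfy

$$N_a(l)-N_a(0)=N_1(l)-N_1(0)+2\kappa_al\qquad(0\le l\le L),$$

with integers $\kappa_a=O(u^{11/12})$. Let $0\le h_i\le Lu^{-\epsilon/4}$, and start the rule $N_a$ from its corner at level $h_i$. Then the matrices $\mathbb E[1/t_*]$, $\mathbb E[l_*/t_*]$ and $1/N_a(h_i)$, indexed by $(a,i)$, are tame.

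No relation between the staircases is assumed beyond level $L$.

PROOF. For the last matrix, expand about $1/N_a(0)$. For the others, let $\varphi$ be the function $1/t$ or $l/t$. Fix $a$, write $\kappa=\kappa_a$, and from now on measure time from $N_a(0)$.

*An equation on the stairs.* Let $\mathcal B$ consist of the stairs $1,\dots,L-1$ and the half-line of sites at level $L$ later than the corner of stair $L-1$. On this half-line, redefine $\varphi$ as the conditional expectation of its value at the stopping site. For $(l,t)\in\mathcal B$, or a starting corner, put

$$\mathcal K\mu(l,t)=\sum_{(l',t')\in\mathcal B,\ l'>l}p_{l'-l}(t'-t)\,\mu(l',t').$$

This is the expected sum of $\mu$ over all later first passages that land in $\mathcal B$. Solve the triangular system $\mu+\mathcal K\mu=\varphi$ on $\mathcal B$. By the Markov property at the first such landing, the expectation we want is $\mathcal K\mu$ at the starting corner.

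Split $\mathcal K=\mathcal K'+\mathcal K''$, where $\mathcal K'$ contains the steps with $t'-t\le u/10$. Advancing $d$ levels within $\mathcal B$ takes time at least $2u(d-1)$. Hence $\mathcal K'^2=0$ and, in the supremum norm, $\|\mathcal K'\|\le1$. Also

$$\|\mathcal K''\|\ll\sum_{d\le L}u\,d\,(du)^{-3/2}+(L/u)^{1/2}\ll u^{-1/6},$$

where the second term accounts for the half-line. Thus $\|\mathcal K^2\|\ll u^{-1/6}$, and $\mu$ is bounded.

*Removing the distant stairs.* Given $C$, fix $J$ with $\|\mathcal K^J\|\le u^{-C}$. For $0\le j\le J$ put

$$L_j=Lu^{-\epsilon(J+1-j)/(4J+4)}.$$

Let $1_j$ be the indicator of the levels up to $L_j$, and let $\Phi_j=\mathcal K(1-1_j)\mu$. Iterating $\mu=\varphi-\Phi_{j+1}-\mathcal K1_{j+1}\mu$ gives

$$\mathcal K\mu=\Phi_1+\sum_{j=1}^{J-1}(-1)^{j-1}\mathcal K1_1\cdots\mathcal K1_j(\varphi-\Phi_{j+1})+O(u^{-C}).$$

By (2.1), both $\Phi_j$ and the original $\varphi$ are bounded and holomorphic on the polydisc $|l|\le L_j/10$, $|t|\le uL_j/10$. They are evaluated only at levels up to $L_{j-1}$, so within a polydisc smaller by a fixed power of $u$. We may therefore replace them by Taylor polynomials of bounded degree in $l/L_j$ and $t/(uL_j)$, with bounded coefficients depending on $a$.

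What remains is a bounded sum of terms. Each is a coefficient depending only on $a$, times $\mathcal K1_1\cdots\mathcal K1_j$ applied to a monomial. The second factor depends only on $\kappa$ and $h_i$. It suffices to approximate it by a polynomial in $\kappa$ of bounded degree.

*Dependence on $\kappa$.* Let $\chi$ be smooth, equal to 1 on $(-\infty,1]$ and to 0 on $[\frac32,\infty)$. Count each site $(l,t)$ of a stair twice:

* as a *left* site, with label $t-N_a(l-1)$ and weight $\chi((t-N_a(l-1))/u)$;
* as a *right* site, with label $N_a(l)-t$ and the complementary weight.

Left labels may be restricted to odd numbers in $(0,3u/2]$, and right labels to even numbers in $[0,2u]$. These sets do not depend on $\kappa$. The starting corner is a right site with label 0.

Our factor is now a sum over $O((uL)^J)$ chains of labeled sites. Along a fixed chain, all times are affine in $\kappa$. A step from a right site to a left site of the next stair has a duration independent of $\kappa$. Any other step, advancing $d$ levels, has duration $\asymp du$ and $\kappa$-derivative $O(d)$.

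By (2.1) and Cauchy's estimates, each summand is therefore a smooth function of real $\kappa=O(u^{11/12})$, with $k$-th derivative $O_k(u^{-k})$. Taylor's theorem leaves a total error $O((uL)^Ju^{-k/12})$. This is below $u^{-C}$ for a $k$ depending only on $C$. □

## 5. Exact cover as a quadratic congruence.

An instance of *exact cover by 3-sets* is a family $\mathcal F$ of triples from $\{1,\dots,\nu\}$. It is *solvable* if some subfamily partitions that set. Deciding solvability is NP-complete [9]. Put

$$m=2\binom\nu3+1,\qquad M=2^{m^2},\qquad K=M^{5m}.$$

All limits below are as $m\to\infty$.

LEMMA 5.1. Let $p_1,\dots,p_m\le M$ be distinct odd primes. There are an integer $Q\in[M,K]$ with exactly these prime factors, and $\sigma\in[0,Q]$ coprime to $Q$, with the following properties. The set

$$\mathcal S=\{s\in\mathbb Z:\ s(s-\sigma)\equiv0\pmod Q\}$$

consists of $2^m$ residue classes, each represented in $[0,2Q/M]$. From $\mathcal F$ and the primes one can compute in polynomial time such a representative $s_0$, for which

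$$\Sigma:=\sum_{s\in\mathcal S,\ 0<s-s_0\le Q/4}\Big(\frac{s-s_0}Q\Big)^{-1/2}$$

is at least $M^{3/2}/2$ if $\mathcal F$ is solvable, and at most $2^{m+1}M$ otherwise.

PROOF. Use 0-1 vectors with one coordinate for each point and one for each triple. Every triple gives two items: a *light* one, with a 1 at that triple, and a *heavy* one, with 1's at the triple and its three points. One *special* item has 1's at all points.

Read the $m$ items as integers $z_i$ in base $m+1$. Subset sums involve no carries and are less than $M$. Let $y_i=Mz_i$, reduced by 1 for the special item.

Let $J_0$ consist of the special item and the light items of $\mathcal F$. Any other set $J$ with the same $z$-sum omits the special item, and its heavy items form an exact cover from $\mathcal F$. Conversely, each exact cover gives such a $J$. For these sets $y(J)=y(J_0)+1$. All remaining $J\ne J_0$ have $|y(J)-y(J_0)|\ge M-1$.

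Choose powers $Q_i\in[M^4,M^5]$ of $p_i$, and integers $\sigma_i$ prime to $p_i$ with $|\sigma_i-y_iQ_i/M^3|\le1$. Put

$$Q=\prod_iQ_i,\qquad s(J)=\sum_{i\in J}\sigma_iQ/Q_i,\qquad\sigma=s(\{1,\dots,m\}).$$

By the Chinese remainder theorem, the $s(J)$ represent the classes of $\mathcal S$. Since $s(J)/Q=y(J)/M^3+O(m/M^4)$, the choice $s_0=s(J_0)$ works. □

## 6. Finding the congruence on the boundary.

Two sites at one level differ in time by an even number, so we work with $F(x)=(\phi(x)-x)/2$. Let $\gamma=1/(2\alpha^2)$. Because $c_1<0$, for large $x$ we have

$$F''(x)-2\gamma\asymp x^{-3/2},\qquad|F'''(x)|\asymp x^{-5/2}.$$

This is the drift provided by Elton's term.

PROPOSITION 6.1. Fix $r$. For each large $m$ there exist

* $Q$ and $\sigma$ as in Lemma 5.1;
* reals $u,H$ with $\log u\ll m^3$, $u^{0.49}\le H\le u^{0.57}$ and $K\le H^{\epsilon/2}$;
* polynomials $f,\ell$ of degree at most 2, vanishing at 0, with rational coefficients of $O(m^3)$ bits;
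* integers $n_a,k_a$ for $1\le a\le r$,

for which (W1)-(W4) hold. In these conditions,

$$L=\lfloor H^{1+\epsilon}\rfloor,\quad\delta=H^{-1-6\epsilon},\quad\delta_0=H^{-1-7\epsilon},\quad\delta_1=3H^{-1-4\epsilon},\quad v_l=1+l/u,$$

$$x_a=\phi^{-1}(n_a),\quad f_a(l)=F(x_a+l)-F(x_a),\quad\pi_a(l)=\delta\,l\,\big(l-(2a+1)H\big)/H^2 .$$

(W1) $x_a=u+O(u^{11/12})$, and $f_a(l)=k_al+f(l)+\pi_a(l)+O(\delta_0)$ for $0\le l\le L$.

(W2) Each integer $l\in[0,L]$ has $\|f(l)\|\le\delta_0$ or $\|f(l)\|\ge\delta_1$. In the first case we call $l$ *marked*.

(W3) On $[0,4rQ]$ we have $\ell'\sim H/Q$, and $\ell(s)$ is a marked integer for each $s\in\mathcal S$ in that interval. Call these levels *principal*. At most $2^{10m}$ other levels in $[0,3rH]$ are marked, and each is at distance at least $H/M$ from all principal levels.

(W4) $\displaystyle\sum_{l>L}l^{-3/2}v_l^{-5/2}\,1\{\|f_a(l)\|\le v_l/H\}\le H^{-3/2}$.

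The first three conditions describe the lattice points near the boundary for $L$ levels. The fourth says that later close approaches carry little weight. The proof occupies this section and the next.

Fix a constant $\eta>0$ that is sufficiently small compared with $\epsilon$. Write $Y\lesssim Z$ for $Y\ll u^{C\eta}Z$ with an absolute $C$, and $Y\approx Z$ if this holds both ways. The notation absorbs logarithms and divisor functions.

6.1. *The common setup.* We shall choose $H$ and $f(l)=\gamma'l^2+\theta l$ with $\gamma'>\gamma$, and define $u$ by

$$F''(u)/2=\gamma'+\delta/H^2 .$$

Put $\theta_a=\theta-(2a+1)\delta/H$. By Taylor's theorem, the expansion in (W1) follows from

$$|F'(x_a)-k_a-\theta_a|\le\delta_0/L,\qquad(|x_a-u|+L)L^2\le\delta_0u^{5/2}.\tag{6.1}$$

Let $X$ be the inverse of $F'$, and let $\Psi(p)=\phi(X(p))$, so that $F'(x_a)=\Psi^{-1}(n_a)$. We have $\Psi'=(2p+1)X'$. Also $X'=1/(2\gamma)+c'p^{-3/2}+\cdots$ is a convergent series in $p^{-1/2}$, with $c'\ne0$. Hence

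$$\Psi'\asymp p,\qquad\Psi''\asymp1,\qquad|\Psi'''|\asymp p^{-5/2}.\tag{6.2}$$

We assume nothing about the arithmetic nature of $\gamma$. Let $a_0/b_0$ and $a_1/b_1$ be consecutive continued fraction convergents of $\gamma$ with $b_0\le K^{1/\eta}<b_1$. Put $b_1=\infty$ if $\gamma=a_0/b_0$. There are two cases, according to whether $b_1>K^{10/\eta^2}$.

6.2. *The nearly rational case, $b_1>K^{10/\eta^2}$.* Write $b=b_0$. Choose the primes of Lemma 5.1 not to divide $b$, which is possible because $\log b\ll m^3$. Let $b'$ be the least positive integer with $b\mid b'^2$. Take a multiple $Z_0$ of $b$ with $Z_0\asymp K^{1/\eta^2}$, and define

$$\Pi(y)=(Z_0+1)y-b^2y(y-b'\sigma)/Q=:Z_1y-Z_2y^2 .$$

Now put

$$\ell(s)=\Pi(b's),\qquad H=Z_1b'Q,\qquad y(l)=\frac l{Z_1}+\frac{Z_2l^2}{Z_1^3},\qquad f(l)=\frac{a_0l^2}b+y(l).$$

Then $u^{-3/2}\asymp Z_2/Z_1^3$. It follows that $H\approx Z_1\approx u^{1/2}$, that $b,K\lesssim1$, and that $|\gamma-a_0/b|\ll u^{-3}$.

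*Conditions (W2) and (W3).* For $l\le L$, direct substitution gives $|\Pi(y(l))-l|\lesssim H^{-1+3\epsilon}$, and $\Pi'\sim Z_1$ in the range concerned. Suppose that $\|f(l)\|<\delta_1$. Then there is $y=j/b$ with $a_0l^2/b+y\in\mathbb Z$ and $|y-y(l)|<\delta_1$. Hence $|\Pi(y)-l|\ll H^{-4\epsilon}$. But

$$\Pi(y)=(Z_0+1)j/b-j(j-bb'\sigma)/Q$$

is a multiple of $1/(bQ)$, so $\Pi(y)=l$. Therefore $|y-y(l)|\le\delta_0$, and $l$ is marked.

Since $b$ and $Q$ are coprime, $\Pi(y)=l$ forces $y\in\mathbb Z$, $Q\mid y(y-b'\sigma)$ and $l\equiv y\pmod b$. Then $b\mid y^2$, so $y=b's$ with $s\in\mathcal S$. Conversely, each such $s\in[0,4rQ]$ gives an integer $\ell(s)$ whose square is divisible by $b$, and this integer is marked. So all marked levels in $[0,3rH]$ are principal.

*Condition (W1).* Let $k$ run over $\lfloor u^{11/12}\rfloor$ consecutive integers next to $F'(u)$. By (6.2) and the third derivative test, the mean of $e(h\Psi(k+\theta_a))$ is $O(u^{-1/24})$ for $1\le h\le u$. By Erdős-Turán, there are $k_a,n_a$ with $|\Psi(k_a+\theta_a)-n_a|\le u^{-1/25}$. Then $F'(x_a)=k_a+\theta_a+O(u^{-26/25})$ and $x_a=u+O(u^{11/12})$, so (6.1) holds.

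*Condition (W4).* Let $y_a(l)=f_a(l)-k_al-a_0l^2/b$. For $l\le2u^2$,

$$y_a'(l)=\frac{1+o(1)}{Z_1}+\int_0^l\big(F''(x_a+z)-2\gamma\big)dz+O(1/u)\approx u^{-1/2}.$$

A level counted in (W4) has $y_a(l)$ within $v_l/H$ of $b^{-1}\mathbb Z$. Consider $l\in[Y,2Y]$ with $L\le Y\le u^2$. There are $\lesssim Yu^{-1/2}$ relevant points of $b^{-1}\mathbb Z$, and each accounts for $\lesssim v_Y$ levels. Summing dyadically gives

$$\lesssim L^{-1/2}u^{-1/2}\lesssim H^{-3/2-\epsilon/2}.$$

The levels beyond $u^2$ contribute $O(u^{-7/2})$ even if all are counted. This completes the first case.

## 7. The remaining case.

Now suppose that $K^{1/\eta}<b_1\le K^{10/\eta^2}$. Use the first $m$ odd primes in Lemma 5.1.

7.1. *An approximation with a square in the denominator.*

LEMMA 7.1. There are integers $j$ and $q>0$ with $\gcd(j,Q)=1$ and $\mathsf d(\gcd(j,q))\le2^{8m}$, such that $\Delta=j/(Qq^2)-\gamma$ satisfies

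$$K^{-11}b_1^{-2}\le\Delta\le2K^{10}b_1^{-1/2},\qquad\Delta^{-3/8}\le q\le2K^5\Delta^{-3/8}.$$

PROOF. *A family of fractions.* The lattice of points $(b/b_1,(a-Q\gamma b)b_1)$, with $a,b\in\mathbb Z$, has covolume 1. The pairs $(a,b)=(Qa_i,b_i)$, $i=0,1$, give independent vectors of length at most $2Q$. So every nonzero vector has length at least $1/(2Q)$, and the square $[4Q,8Q]^2$ contains a lattice point.

Let $\mathbf v$ be the primitive vector in the direction of that point. Complete it to a basis with a vector $\mathbf w$ of length $O(Q)$. For integers $y\asymp K^3$, the vectors $y\mathbf v+\mathbf w$ give coprime pairs $(a,b)$ with

$$b_1\le b\le K^5b_1,\qquad b^{-2}\le a/b-Q\gamma\le K^{10}b^{-2}.$$

Each of $a,b$ is a linear function of $y$ with coprime coefficients. We can therefore restrict $y$ to one class modulo $2Q$ so that $b$ is odd and $\gcd(ab,Q)=1$. Take $K$ consecutive members of that class. Any given $d$ divides $b$ for a proportion at most $1/d+1/K$ of them.

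Each $b$ has boundedly many prime factors above $K^{1/2}$. So the mean number of prime factors of $b$, counted with multiplicity, is $O(\log m)$. For almost all of our pairs it is at most $m$.

*Avoiding bad characters.* Let $R=K^2$, and let $\chi_d$ be the Jacobi symbol modulo $d$. Call an odd squarefree $d\in(1,K^6b_1]$ *bad* if $|\sum_{n\le z}\chi_d(n)|>R/M$ for some $z\le R$. In that case the sum exceeds $R/(2M)$ in absolute value at some multiple $z\le R$ of $R/(4M)$.

Choose a bounded $k$ with $R^k\ge(K^6b_1)^2$. The large sieve, applied to the $k$-th power of the sum, gives

$$\sum_d\Big|\sum_{n\le z}\chi_d(n)\Big|^{2k}\ll R^{2k}(\log R)^{k^2}.$$

So there are at most $M^{O(1)}$ bad $d$. Each exceeds $R/M$. If it divides $bQ$, then $d/\gcd(d,Q)\ge K/M$ divides $b$. Since $K=M^{5m}$, this happens for a vanishing proportion of our pairs. Fix a pair such that $b$ has at most $m$ prime factors and $bQ$ has no bad divisor.

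*A small multiplier.* We want $\nu\le R$, coprime to $bQ$, such that $-a\nu$ is a quadratic residue modulo each prime of $b$ and a nonresidue modulo each prime of $Q$. Let $\omega\le2m$ be the number of these primes. Expand the conditions in Jacobi symbols, and remove the coprimality condition by Möbius inversion. The number of such $\nu$ is at least

$$2^{-\omega}\big(2^{-\omega}R-2^\omega-4^\omega R/M\big)\ge2^{-4m-1}R .$$

Since $\sum_{\nu\le R}\mathsf d(\nu)\ll R\log R$, one of them has $\mathsf d(\nu)\le2^{5m}$.

*A short vector.* Choose $z$ with $az^2+\nu\equiv0\pmod b$. By Minkowski's theorem, the lattice $q_0\equiv zs\pmod b$ has a primitive vector with $|q_0|\le b^{3/4}$ and $|s|\le b^{1/4}$. Both coordinates are nonzero, and we may take $q_0>0$. Put $j_0=(aq_0^2+\nu s^2)/b$.

If a prime of $Q$ divided $j_0$, the nonresidue condition would make it divide $q_0$ and $s$, contrary to primitivity. Primitivity also implies $\gcd(q_0,s)\mid b$. Thus $\gcd(j_0,q_0)$ divides $\nu b^2$ and has at most $2^{7m}$ divisors.

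For $\Delta=j_0/(Qq_0^2)-\gamma$ we have

$$b^{-2}\le Q\Delta=\Big(\frac ab-Q\gamma\Big)+\frac{\nu s^2}{bq_0^2}\le2K^{10}b^{-1/2}q_0^{-2}\le2K^{10}q_0^{-8/3}.$$

So $q_0\le K^4\Delta^{-3/8}$. Finally take a prime $p$ between $\max(K,\Delta^{-3/8}/q_0)$ and twice that number, and put $q=pq_0$ and $j=p^2j_0$. □

With these $j,q$, and with $\rho$ uniformly distributed on $\{0,\dots,q-1\}$, define

$$H=qQ,\qquad\ell(s)=qs,\qquad f(l)=\frac jQ\cdot\frac lq\Big(\frac lq-\sigma\Big)+\frac{\rho l}q .$$

Then $u\asymp\Delta^{-2/3}$ does not depend on $\rho$. Also $K\lesssim1$ and $H\approx q\approx u^{9/16}$. We show that all the conditions can be met with probability $1-o(1)$.

7.2. *The marked levels.* If $l=qs$, then $f(l)$ is an integer when $s\in\mathcal S$, and $\|f(l)\|\ge1/Q$ otherwise.

For any other $l$, write $l/q=s/d$ in lowest terms, so that $d\mid q$ and $d>1$. Then

$$f(l)=\frac{g_d(s)+\rho s}d,\qquad g_d(s)=\frac{js(s-\sigma d)}{Qd}.$$

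The event $\|f(l)\|<\delta_1$ has probability at most $1/d$, and on it $\|g_d(s)\|=d\|f(l)\|$.

We claim that $0<\|g_d(s)\|\le\varepsilon$ for a proportion $O(\varepsilon^{1/3})$ of the $s$ in a period. Let $D$ be the least common denominator of the coefficients of $g_d$. There is nothing to prove unless $D\ge1/\varepsilon$. By the Gauss sum bound, the mean of $e(hg_d(s))$ has modulus at most $(2\gcd(h,D)/D)^{1/2}$. Majorizing with a Fejér kernel bounds the proportion by $O(\varepsilon+\mathsf d(D)D^{-1/2})$, which proves the claim.

Take $\varepsilon=q\delta_1\le3H^{-4\epsilon}$. The range $s\le Ld/q$ is longer than the period $Qd$. So the expected number of $l\le L$ with $0<\|f(l)\|<\delta_1$ is

$$\ll\sum_{d\mid q}\frac1d\cdot\frac{Ld}q\,H^{-4\epsilon/3}\lesssim H^{-\epsilon/3}.$$

Hence, with probability $1-o(1)$, condition (W2) holds and every marked level has $f(l)\in\mathbb Z$.

Suppose that $f(l)\in\mathbb Z$ and $d>1$. Then $g_d(s)\in\mathbb Z$. This forces $d\mid\gcd(j,q)$, and $s\equiv ds'\pmod Q$ for some $s'\in\mathcal S\cap[0,2Q/M]$. Thus $l/H=s'/Q+t/d$, with $d\nmid t$.

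There are at most $2^{9m}$ pairs $(d,s')$. For each pair, $O(d)$ values of $t$ give $l\in[0,3rH]$, and each is marked with probability at most $1/d$. To be within $H/M$ of a principal level requires $0<\|t/d\|\le3/M$, which leaves $O(d/M)$ values. The two expected counts are therefore $O(2^{9m})$ and $O(2^{9m}/M)$. Markov's inequality gives (W3) with probability $1-o(1)$.

7.3. *Integer times and distant levels.* It remains to prove the following.

LEMMA 7.2. Fix $a$. For all but $o(q)$ values of $\rho$, there are $n_a,k_a$ satisfying (W1) and (W4).

PROOF. *Candidates.* Choose $p_0$ within 1 of $F'(u)$, independent of $\rho$, with $\theta_a\equiv p_0+\rho/q\pmod1$. Let $\tilde\Psi(z)$ be the quadratic Taylor polynomial of $\Psi(p_0+z)$. For $0\le z\le q$ its error is $O(u^{-0.8})$.

Put $\lambda=u^{-1/8-5\epsilon}$. A *candidate* is an integer triple $(\rho,k,n)$ with $0\le\rho,k<q$ and

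$$y:=n-\tilde\Psi(k+\rho/q)\in[-\lambda,\lambda].$$

Let $x=\phi^{-1}(n)$ and $c=1/\Psi'(p_0)\asymp1/u$. Then

$$F'(x)=p_0+k+\rho/q+cy+O(u^{-1.8}+\lambda q/u^2).$$

Since $\delta_0/L\approx u^{-9/8-4.5\epsilon}$ and $x=u+O(q)$, every candidate satisfies (6.1) for a suitable integer $k_a$.

Put $X_k=X(p_0+k)$ and $E_k(l)=F(X_k+l)-F(X_k)-kl$. The $x$-derivative of $F(x+l)-F(x)-lF'(x)$ is $O(l^2u^{-5/2})$, and its mixed derivative is $O(lu^{-5/2})$. Hence

$$|E_k-E_{k'}|\ll|k-k'|\,l^2u^{-5/2},\qquad|E_k'-E_0'|\ll qlu^{-5/2},\qquad|E_0'''|\asymp(uv_l)^{-5/2}.\tag{7.1}$$

Say that a candidate *hits* $l$ if $\|F(x+l)-F(x)\|\le v_l/H$. Since $x=X_k+O(1)$ and $\lambda q^2\le u$, a hit implies

$$\|\rho l/q+E_k(l)+cyl\|\ll v_l/q+l^2u^{-5/2}.\tag{7.2}$$

*There are many candidates.* Let $I$ be an interval of $N\le q$ integers, and let $1\le J\le u$. We claim that

$$\sum_{0<|h'|\le J}\ \sup_{|z_k|\le1}\ \mathbb E_\rho\Big|\frac1N\sum_{k\in I}z_k\,e\big(h'\tilde\Psi(k+\rho/q)\big)\Big|^2\lesssim\frac JN .\tag{7.3}$$

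Expand the square. The diagonal gives $O(J/N)$. Off the diagonal the sum over $\rho$ is geometric. Grouping terms by $D=|h'(k-k')|$, and using $\tilde\Psi''\asymp1$, they contribute

$$\lesssim\frac1N\sum_{D\le JN}\min\Big(1,\frac1{q\|\tilde\Psi''D/q\|}\Big)\lesssim\frac1N\Big(\frac{JN}q+1\Big).$$

This proves (7.3).

Divide $[0,q)$ into intervals $I$ of length $\asymp u^{1/2}$. Call $(\rho,I)$ *regular* if the numbers $\tilde\Psi(k+\rho/q)$, $k\in I$, have discrepancy at most $u^{-0.249}$. By (7.3) and Erdős-Turán, the mean discrepancy is $\lesssim u^{-1/4}$. So almost all pairs are regular. Discard the candidates from the other pairs. All but $o(q)$ values of $\rho$ retain $\gg\lambda q$ candidates.

Let $\varpi(l)$ be the number of retained candidates that hit $l$, divided by $\lambda q^2$. The levels beyond $u^{9/8}$ contribute $O(u^{-7/8})$ to (W4) in any case, whereas $H^{-3/2}\approx u^{-0.84375}$. By Markov's inequality it now suffices to show

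$$\sum_{L<l\le u^{9/8}}l^{-3/2}v_l^{-5/2}\varpi(l)=o(H^{-3/2}).\tag{7.4}$$

*Levels up to $u^{0.76}$.* Fix $I$ and some $k_I\in I$. By (7.1) and (7.2), a hit with $k\in I$ requires

$$\|\rho l/q+E_{k_I}(l)+cyl\|\le w,\qquad\text{where }w\asymp\gcd(l,q)/q+l^2u^{-2}.$$

This confines $y$ to a subinterval of $[-\lambda,\lambda]$. On averaging over $\rho$, the subinterval has mean length $O(\lambda w)$, and it is nonempty with probability $O(w+\lambda l/u)$. Regularity therefore gives

$$\varpi(l)\ll\gcd(l,q)/q+l^2u^{-2}+lu^{-1.249}.$$

The contribution to (7.4) is $\ll\mathsf d(q)L^{-1/2}/q+u^{-0.86}=o(H^{-3/2})$.

*Higher levels.* Consider $l\in[Y,2Y]$, where $u^{0.76}\le Y\le u^{9/8}$. Put

$$v=v_Y,\qquad w=u^{-0.48}v^2,\qquad N=\lceil wu^{15/8}/Y\rceil\le Y/2 .$$

We average over blocks $[l_0,l_0+N)$ with $l_0\in[Y/2,2Y]$. On a block, replace $E_k(l)-E_0(l)$ and $cyl$ by their values at $l_0$. The error is $\ll N(qYu^{-5/2}+\lambda/u)=o(w)$. The right side of (7.2) is also $o(w)$. Thus a hit implies $\|\Phi\|\le w$, where

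$$\Phi=\rho l/q+E_0(l)+(E_k-E_0)(l_0)+cyl_0 .$$

Take a Schwartz function $\psi\ge1_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$. Majorize the indicator of a candidate with a hit by $\psi(y/\lambda)\sum_{i\in\mathbb Z}\psi((\Phi+i)/w)$, and apply Poisson summation in $i$ and $n$. The mean of $\varpi$ on $[Y,2Y]$ is then at most a constant times

$$w\;\mathbb E_{l_0,\rho}\sum_{h,h'}\hat\psi(wh)\,\hat\psi\big(\lambda(h'-hcl_0)\big)\,S\,S',$$

where

$$S=\frac1q\sum_ke\big(h(E_k-E_0)(l_0)-h'\tilde\Psi(k+\rho/q)\big),\qquad S'=\frac1N\sum_{l_0\le l<l_0+N}e\big(h\rho l/q+hE_0(l)\big).$$

When $h'=0$, averaging over $\rho$ leaves only the terms with $q\mid hl$, and these contribute $\lesssim w$. The terms with $h=0\ne h'$ contribute $\lesssim w\lambda^{-1}q^{-1/2}\le w$, by (7.3).

Among the remaining terms, each $h$ occurs $O(1/\lambda)$ times. Also $|h'|\le2cl_0/w$, and each $h'$ occurs $O(1/(\lambda cl_0))$ times. Here we used $w/\lambda\le cl_0\le1/\lambda$. By Cauchy-Schwarz and (7.3), these terms contribute

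$$\lesssim\lambda^{-1}q^{-1/2}\mathcal M^{1/2},\qquad\text{where }\mathcal M=w\sum_{0<|h|\le1/w}\mathbb E_{l_0,\rho}|S'|^2 .$$

Expand $|S'|^2$. The diagonal contributes $O(1/N)$ to $\mathcal M$. Off the diagonal, the average over $\rho$ vanishes unless $q$ divides $D=|h(l-l')|\le N/w$. In that case, by (7.1), the phase has second derivative $\asymp D(uv)^{-5/2}$ in $l_0$. Apply van der Corput's test and sum over the multiples $D$ of $q$. With $\Lambda=(N/w)(uv)^{-5/2}$, we get

$$\mathcal M\lesssim\frac1N+\frac{\Lambda^{1/2}+Y^{-1}\Lambda^{-1/2}}q\ll\frac1N+\frac{u^{5/16}v^{5/4}}{q\,Y^{1/2}} .$$

So this dyadic range contributes to (7.4)

$$\lesssim Y^{-1/2}u^{-0.48}+\lambda^{-1}q^{-1/2}u^{-0.6975}+\lambda^{-1}q^{-1}u^{5/32}Y^{-3/4}.$$

The three terms are $\lesssim u^{-0.86}$, $\lesssim u^{-0.853}$ and $\lesssim u^{-0.8507}$ respectively. Summing over the $O(\log u)$ ranges proves (7.4). □

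There are only $r$ values of $a$, so some $\rho$ satisfies all the requirements. This completes the proof of Proposition 6.1. □

## 8. Proof of Theorem 1.1.

Let $r$ be a constant, to be chosen below, and take the data of Proposition 6.1. They depend only on $m$. Define

$$N_a(l)=n_a+l+2\begin{cases}\lfloor k_al+f(l)+\delta_0\rfloor,&0\le l\le L,\\ \lfloor f_a(l)\rfloor,&l>L.\end{cases}$$

These are staircases, because $\phi(x_a+l)=n_a+l+2f_a(l)$. By (W1) they satisfy the hypothesis of Lemma 4.2, with $\kappa_a=k_a-k_1$.

Given an instance $\mathcal F$, compute $s_0$ by Lemma 5.1. For $1\le a,i\le r$ put

$$h_i=\ell(s_0+iQ)=(i+o(1))H,\qquad n_{a,i}=N_a(h_i).$$

Since $h_i$ is marked, computing $n_{a,i}$ only requires rounding $f(h_i)$ to the nearest integer. We will query the thresholds at these $r^2$ times.

8.1. *The loss of the staircase rule.* Let $\mathcal L(a,i)$ be the loss (2.2) of the rule $N_a$, started at its corner $(h_i,n_{a,i})$ with lead $\beta_{n_{a,i}}$. Put

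$$\Theta=\delta u^{-5/2}H^{-3/2},\qquad\text{so that}\qquad u^{-3.93}\le\Theta\le u^{-3}.$$

LEMMA 8.1. With $\Sigma$ as in Lemma 5.1,

$$u^3\mathcal L(a,i)\ll\Theta(\Sigma+M),\qquad u^3\mathcal L(a,a)\gg\Theta\Sigma,\qquad u^3\mathcal L(a,i)\ll\Theta\ \ \text{if }i>a .$$

PROOF. Write $h=h_i$, $n=n_{a,i}$ and $\xi=x_a+h-\beta_n$. The site $(l,t)$ represents the position $(x_a+l-\xi,t)$. Define

$$\Gamma_0(l,t)=\tfrac12\big(\phi(x_a+l)-t\big),\qquad\Gamma(l,t)=\tfrac12\big(\phi(x_a+l-\xi)-\phi(\beta_t)\big).$$

Then $\Gamma_0\equiv f_a(l)\pmod1$, and stopping is optimal exactly when $\Gamma\ge0$. By (3.3), a wrong decision at a site with $|\Gamma|\le v_l$ costs $\asymp(uv_l)^{-4}|\Gamma|$.

At the start, $\Gamma=0$ and $\Gamma_0=\pi_a(h)+O(\delta_0)$. So (3.1) gives $\xi=O(\delta/u)$, and in general

$$\Gamma=\Gamma_0-\tfrac12\xi\phi'(x_a+l)+O(1/u).$$

Consequently

$$\Gamma=\Gamma_0-\pi_a(h)+O(\delta_0)\quad(l\le L),\qquad\Gamma=\Gamma_0+O(\delta v_l)\quad(l>L).\tag{8.1}$$

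*Levels $l>L$.* Here the rule stops exactly when $\Gamma_0\ge0$. A wrong decision therefore requires $|\Gamma_0|,|\Gamma|\ll\delta v_l$. There are $O(v_l)$ such sites at level $l$, and none unless $\|f_a(l)\|\le v_l/H$. By Lemma 4.1 and (W4), these levels contribute

$$\ll\sum_{l>L}v_l\cdot(lu)^{-3/2}v_l^{-1/2}\cdot(uv_l)^{-4}\delta v_l\cdot1\{\|f_a(l)\|\le v_l/H\}\le u^{-3}\Theta .$$

*Unmarked levels $l\le L$.* We have $|\pi_a(l)-\pi_a(h)|\le\delta_1/2$. By (W1), (W2) and (8.1), every decision at such a level is correct.

*Marked levels $l>h$.* Only the decision to stop at the corner can be wrong. By (W3), $l-h\ge H/(2Q)$, so $\delta_0=o(\delta(l-h)/H)$. At the corner,

$$\Gamma=\pi_a(l)-\pi_a(h)+O(\delta_0)=\frac{\delta(l-h)}H\Big(\frac{l+h}H-2a-1+o(1)\Big).$$

By Lemma 4.1, the contribution of this level to $u^3\mathcal L$ is

$$\asymp\Theta\Big(\frac{l-h}H\Big)^{-1/2}\Big(2a+1-\frac{l+h}H+o(1)\Big)^+ .$$

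This vanishes if $i>a$ or $l>3rH$.

The levels $\ell(s+iQ)$ with $s\in\mathcal S$ and $0<s-s_0\le Q/4$ contribute $O(\Theta\Sigma)$. When $i=a$ they contribute $\gg\Theta\Sigma$, since the last factor is then at least $\frac12$. The other principal levels contribute $O(2^m\Theta)$. By (W3), the remaining marked levels contribute $O(2^{10m}M^{1/2}\Theta)$. The last two amounts are $O(M\Theta)$. □

8.2. *Splitting the matrix of thresholds.* As a function of the starting lead $x$, the advantage of our staircase rule is $I-xB$, where

$$I=\mathbb E\frac{l_*}{t_*}-h_i\,\mathbb E\frac1{t_*},\qquad B=\frac1n-\mathbb E\frac1{t_*},\qquad n=n_{a,i}.$$

By Lemma 4.2, the matrices $I$ and $B$ are tame.

The line $I-xB$ lies below $A(x,n)$. At $x=\beta_n$ its value is $-\mathcal L$, which is $O(n^{-7/4})$ by Lemma 8.1 and $\Sigma\le2^mQ^{1/2}$. Evaluating at $\beta_n\pm\frac15$ and using (3.2), we obtain

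$$B=2\alpha n^{-3/2}\big(1+O(n^{-1/4})\big)=2\alpha\,\phi(u)^{-3/2}\big(1+O(u^{-1/12})\big).$$

So the entrywise quotient $I/B$ is tame. It is within $u^{-5}$ of a matrix of rank at most $D$, where $D$ is an absolute constant that does not depend on $r$. **Choose $r=2D+1$.** We have

$$\beta_{n_{a,i}}=\frac IB+\mathcal E(a,i),\qquad\mathcal E=\frac{\mathcal L}B\asymp u^3\mathcal L .$$

8.3. *The test.* Let $\mathbf B$ be the matrix $(\tilde\beta_{n_{a,i}})$, and write $\mathsf s_1\ge\dots\ge\mathsf s_r$ for singular values. Since $n_{a,i}\asymp u^2$, the matrix $\mathbf B-\mathcal E$ is within $O(u^{-4})=o(\Theta)$ of a matrix of rank at most $D$. Weyl's inequalities give

$$\mathsf s_{2D+1}(\mathcal E)-o(\Theta)\le\mathsf s_{D+1}(\mathbf B)\le\mathsf s_1(\mathcal E)+o(\Theta).$$

If $\mathcal F$ is not solvable, Lemmas 5.1 and 8.1 give

$$\mathsf s_{D+1}(\mathbf B)\ll2^mM\,\Theta .$$

If $\mathcal F$ is solvable, then $\Sigma\ge M^{3/2}/2$. By Lemma 8.1, $\mathcal E/(\Theta\Sigma)$ is within $o(1)$ of a triangular matrix with bounded entries and with diagonal entries bounded away from zero. Its size is fixed, so its least singular value is bounded away from zero. Thus

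$$\mathsf s_{D+1}(\mathbf B)\gg M^{3/2}\,\Theta .$$

For large $m$, we therefore decide solvability by comparing $\mathsf s_{D+1}(\mathbf B)$ with a power of 2 nearest to $M^{5/4}\Theta$. The advice consists of this number, the primes $p_i$, the polynomials $f$ and $\ell$, and the integers $n_a,k_a$. All have length polynomial in $m$. The entries of $\mathbf B$ may be rounded to $O(\log u)$ bits, and the comparison takes polynomial time.

The finitely many small instances are handled by a table. Every language in NP reduces to exact cover by 3-sets, so Theorem 1.1 follows. □
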